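\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\nD}{\widetilde{\Delta}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hdeg}{h-deg}
\DeclareMathOperator{\ldeg}{l-deg}

\begin{document}

\title[Twisted Alexander Invariants in Finite Covers]
{Monic Twisted Alexander Invariants of Non-fibered Classes in Finite Covers}
\author{Claude}
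\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield, Friedl and Jackson asked whether the twisted Alexander invariant of a lift of the holonomy representation detects the fibered classes and the Thurston norm of a hyperbolic $3$-manifold.
We show that both detection properties fail in a finite cover of every hyperbolic $3$-manifold of finite volume, closed or cusped.
More generally, given $N$, there are a finite cover, a sign character and a non-fibered class whose normalized invariant has the highest degree and the highest coefficient of a fibered class, for all unimodular representations of the original manifold of dimension at most $N$ at once.
In particular, no finite set of symmetric powers of the holonomy representation detects the Thurston norm.
\end{abstract}

\maketitle

%%%%%%% Section 1 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

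The twisted Alexander invariants of Lin \cite{Lin} and Wada \cite{Wa} obstruct fibering.
By results of Cha \cite{C}, Goda, Kitano and Morifuji \cite{GKM}, and Friedl and Kim \cite{FK}, the invariant of a fibered class is monic and its degree is determined by the Thurston norm.
Kitayama \cite{K} removed the indeterminacy of the invariants of a knot by comparing them with the untwisted invariant computed from the same data.
This makes the highest degree and the highest coefficient meaningful, and he determined both for fibered knots.
Conversely, Friedl and Vidussi \cite{FV2, FV3} proved that the invariants of all representations with finite image, taken together, detect the fibered classes and the Thurston norm of a hyperbolic $3$-manifold.

It is natural to ask whether one distinguished representation suffices.
Dunfield, Friedl and Jackson \cite{DFJ} conjectured that a lift to $SL_2(\C)$ of the holonomy representation does so for hyperbolic knots in $S^3$, and verified this up to $15$ crossings.
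At the end of their introduction they state the expectation that many of their results and conjectures extend to more general $3$-manifolds, and they pose the question whether the invariant detects the Thurston norm and the fibered classes there.
Morifuji and Tran \cite{MT} formulated the conjecture for links and proved it for double twist links, and Agol and Dunfield \cite{AD} proved the statement on the genus for libroid knots.
See \cite{KM} for recent bounds on the number of monic characters of a knot, and \cite{BDHP, Go} for the invariants of the symmetric powers of the holonomy representation.
For closed hyperbolic manifolds we know of no earlier example in which either detection property fails.

In this paper, we answer the general question negatively in every commensurability class, and we show that the failure has little to do with the choice of the holonomy representation.
Following the idea of \cite{K}, we define a normalized invariant $\nD_{\psi, \chi, \sigma}$ for a class $\psi$, a character $\chi$ with values in $\{ \pm 1 \}$ and a representation $\sigma$ into $SL_n(\C)$.
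If $\psi$ is fibered, then its highest coefficient and its highest degree satisfy
\begin{equation} \label{eq_intro}
\mathrm{c}(\nD_{\psi, \chi, \sigma}) = 1, \qquad 2 \hdeg \nD_{\psi, \chi, \sigma} = n \| \psi \|,
\end{equation}
where $\| \psi \|$ is the Thurston norm.
(See Definition \ref{def_N} and Corollary \ref{cor_F}.)
Our main result is the following.
\emph{For every hyperbolic $3$-manifold $M$ of finite volume and every $N$, there are a finite cover $M'$, a character $\chi$ of $\pi_1 M'$ and a non-fibered class $\psi \in H^1(M'; \Z)$ such that \eqref{eq_intro} holds for all $\sigma \colon \pi_1 M \to SL_n(\C)$ with $n \leq N$.
The same cover has infinitely many other non-fibered classes for which all these invariants have highest coefficient $1$ and too small a degree.}
(See Theorem \ref{thm_M}.)

Twisting a lift of the holonomy representation by $\chi$ gives another lift.
Thus the invariant of Dunfield, Friedl and Jackson, together with its analogues of even dimension at most $N$, detects neither the fibered classes nor the Thurston norm of $M'$.
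(See Theorem \ref{thm_H}.)
For the Thurston norm no twist is needed: in every sufficiently deep cover, some class has a norm which is not detected by any representation of $\pi_1 M$ of dimension at most $N$.
(See Theorem \ref{thm_T}.)

The class $\psi$ lies on the boundary of a fibered cone.
With a suitable normalization, the extreme coefficient of its invariant is the zeta function of those closed orbits of a pseudo-Anosov flow on which $\psi$ vanishes.
This point of view goes back to Fried \cite{Fr1, Fr2}.
The closest earlier works are those of Hadari \cite{H} and Liu \cite{L1}, who pass to finite covers in order to \emph{prevent} cancellation in such extremal zeta functions; see also \cite{L2}.
We need complete cancellation instead.
A count of vertices and homology classes produces an extremal set of orbits of positive entropy which is visible in a free quotient.
Covers coming from M.~Hall's theorem then select a subset of these orbits and assign signs to it.
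The subset and the signs come from a polynomial identity for matrices, which we find by a pigeonhole argument in the manner of Siegel's lemma.

The plan of the paper is the following.
Section $2$ recalls Reidemeister torsion and defines the normalized invariants.
Section $3$ collects the facts we need on pseudo-Anosov flows and their zeta functions.
The cover is constructed in Section $4$, and its invariants are computed in Section $5$.
Section $6$ contains the applications.

\subsection*{Note.}
Our covers have first Betti number at least $2$, so the results say nothing about knots in $S^3$ themselves.
In the statement on fibering, the lift of the holonomy representation is part of the construction, and we do not claim that every lift fails.
The cover depends on $N$, and we do not decide whether all symmetric powers together satisfy \eqref{eq_intro} only for fibered classes.

%%%%%%% Section 2 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
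\section{Twisted Alexander invariants}

By a \textit{hyperbolic $3$-manifold} we mean a compact connected oriented $3$-manifold $M$ whose interior has a complete hyperbolic metric of finite volume.
Its Thurston norm $\| \cdot \|$ is a norm on $H^1(M; \R)$.
Covers are connected, and the restriction of a class or a representation to a cover is denoted by the same letter.

Let $\K$ be a field and $\alpha \colon \pi_1 M \to GL_n(\K)$ a representation.
An Euler structure $\mathfrak{e}$ and a homology orientation $\mathfrak{o}$ determine the sign-determined Reidemeister torsion $\tau(M; \alpha) \in \K$, which is set to be $0$ if the twisted homology does not vanish.
See \cite{FKK, T} for details.
We use the convention in which a circle $\gamma$ has torsion $\det(1 - \alpha(\gamma))^{-1}$.
The other common convention replaces $\alpha$ by its dual, which does not affect our results.

\begin{thm}[\cite{FKK}, \cite{T}] \label{thm_I}
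For two choices of $(\mathfrak{e}, \mathfrak{o})$ there are $g \in \pi_1 M$ and $\eta \in \{ \pm 1 \}$ such that, for all $n$ and all $n$-dimensional representations $\alpha$, the two torsions differ by the factor $\eta^n \det \alpha(g)$.
\end{thm}

For $\psi \in H^1(M; \Z)$ and $\alpha \colon \pi_1 M \to GL_n(\C)$, we write $\alpha t^{\psi}$ for the representation $g \mapsto t^{\psi(g)} \alpha(g)$ over $\C(t)$.
The torsion $\tau(M; \alpha t^{\psi})$ is the \textit{twisted Alexander invariant} of $\psi$ and $\alpha$.
For a nonzero rational function $f$, let $\mathrm{c}(f) t^{\hdeg f}$ be the leading term of its expansion at $t = \infty$, let $\ldeg f$ be its order at $t = 0$, and put $\deg f := \hdeg f - \ldeg f$.

\begin{thm}[\cite{FK}] \label{thm_FK}
Let $\psi \neq 0$.
If $\tau(M; \alpha t^{\psi}) \neq 0$, then $\deg \tau(M; \alpha t^{\psi}) \leq n \| \psi \|$.
If $\psi$ is fibered, then the torsion is nonzero and equality holds.
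\end{thm}

The next lemma is standard; compare \cite[Section 3]{FV1}.

\begin{lem} \label{lem_P}
If $\psi, \phi \in H^1(M; \Z)$ are linearly independent, then $\tau(M; \alpha s^{\psi} t^{\phi})$ is a Laurent polynomial $P(s, t)$.
For integers $(k, l) \neq (0, 0)$, and with the same $(\mathfrak{e}, \mathfrak{o})$, we have $\tau(M; \alpha u^{k \psi + l \phi}) = P(u^k, u^l)$.
\end{lem}

\begin{proof}
Given $g \in \pi_1 M$, take a handle decomposition with one $0$-handle and at most one $3$-handle, in which $g$ is represented by a $1$-handle and, if $M$ is closed, also by the dual of a $2$-handle.
Then there is a square matrix $B$ over $\Z[\pi_1 M]$ such that
\[ \tau(M; \beta) = \frac{\det \beta(B)}{\det(1 - \beta(g))^{\iota}} \]
for all $\beta$ for which the denominator is nonzero.
Here $\iota = 2$ if $M$ is closed and $\iota = 1$ otherwise.
Two elements $g$ with independent images under $(\psi, \phi)$ give coprime denominators, which proves the first assertion.
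For the second, choose $g$ with $(k \psi + l \phi)(g) \neq 0$.
\end{proof}

We now normalize the invariants, using a torsion of rank one to fix both the sign and the power of $t$, as in \cite[Definitions 4.4 and 5.1]{K}.
There the sign is read off at $t = 1$.
This is not possible in general when $b_1(M) \geq 2$, so we read it off from the highest coefficient.

\begin{defn} \label{def_N}
Let $\chi \colon \pi_1 M \to \{ \pm 1 \}$ be a homomorphism such that $\tau_{\chi} := \tau(M; \chi t^{\psi}) \in \Q(t)$ is nonzero.
For $\sigma \colon \pi_1 M \to SL_n(\C)$, the \textit{normalized invariant} is
\[ \nD_{\psi, \chi, \sigma} := \frac{\delta^n}{t^{nd}} \, \tau(M; \chi \sigma t^{\psi}) ~ \in \C(t^{\frac{1}{2}}), \]
where both torsions are taken with the same $(\mathfrak{e}, \mathfrak{o})$ and
\[ \delta := \sgn \mathrm{c}(\tau_{\chi}), \qquad d := \frac{1}{2}(\hdeg \tau_{\chi} + \ldeg \tau_{\chi}). \]
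\end{defn}

\begin{lem}
$\nD_{\psi, \chi, \sigma}$ does not depend on $(\mathfrak{e}, \mathfrak{o})$.
\end{lem}

\begin{proof}
By Theorem \ref{thm_I}, another choice multiplies $\tau_{\chi}$ by $\eta \chi(g) t^{\psi(g)}$.
It multiplies both $\tau(M; \chi \sigma t^{\psi})$ and $\delta^n t^{nd}$ by the $n$-th power of this monomial.
\end{proof}

\begin{rem} \label{rem_E}
If $n$ is even, then $\chi \sigma$ is unimodular and $\tau(M; \chi \sigma t^{\psi})$ is already well defined up to a power of $t$.
Its degree and its highest coefficient are those of $\nD_{\psi, \chi, \sigma}$.
It is called \textit{monic} if this coefficient is $1$.
\end{rem}

%%%%%%% Section 3 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pseudo-Anosov flows and zeta functions}

In this section the hyperbolic $3$-manifold $M$ is the mapping torus of a pseudo-Anosov homeomorphism $f$ of a compact connected surface $S$, and $\phi$ is the class of the fibration.
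If $\partial S \neq \emptyset$, we use the standard model of $f$, which has finitely many periodic points on $\partial S$.
A point $x \in \Fix f^k$ determines a closed orbit $\gamma_k(x)$ of the suspension flow with $\phi(\gamma_k(x)) = k$.
We call a closed orbit \textit{regular} if it is nonsingular and lies in the interior of $M$.

\begin{thm}[\cite{Th}, \cite{Fr1}] \label{thm_C}
The class $\phi$ lies in the interior of the cone $\mathcal{C}$ over a top-dimensional face of the unit ball of the Thurston norm.
\begin{enumerate}
\item[(i)] There is a linear function $\mathcal{E}$ on $H^1(M; \R)$ such that $\| \psi \| = \mathcal{E}(\psi)$ for $\psi \in \mathcal{C}$ and $\| \psi \| > \mathcal{E}(\psi)$ for $\psi \notin \mathcal{C}$.
\item[(ii)] A nonzero integral class in $\mathcal{C}$ is fibered if and only if it lies in the interior of $\mathcal{C}$.
\item[(iii)] A class lies in $\mathcal{C}$ (resp.\ in its interior) if and only if it is nonnegative (resp.\ positive) on all closed orbits.
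\end{enumerate}
\end{thm}

For (iii) in the case $\partial M \neq \emptyset$, see \cite[Appendix A]{La}.

\begin{thm}[\cite{Fr2}, \cite{J}] \label{thm_Z}
There is a choice of $(\mathfrak{e}, \mathfrak{o})$ such that, for every representation $\alpha$ over a field of characteristic $0$, the expansion of $\tau(M; \alpha t^{\phi})$ at $t = 0$ is
\[ \exp \Biggl( \sum_{k=1}^{\infty} \frac{t^k}{k} \sum_{x \in \Fix f^k} \ind(f^k, x) \tr \alpha(\gamma_k(x)) \Biggr). \]
\end{thm}

Indeed, a cellular approximation of $f$ induces maps $F_i$ on the twisted chains of $S$, and the chain complex of the mapping torus is the mapping cone of $1 - t F_*$.
Its torsion is $\prod_i \det(1 - t F_i)^{(-1)^{i+1}}$, and Jiang's theorem identifies this product with the series.
See also \cite[Section 2]{L1}.

The following is the form which \cite[Theorem 6.3]{K} takes in our setting.

\begin{cor} \label{cor_F}
A fibered class satisfies \eqref{eq_intro} for all $\chi$ and all $\sigma \colon \pi_1 M \to SL_n(\C)$.
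\end{cor}

\begin{proof}
We may assume that the class is primitive, and call it $\phi$.
Apply Theorem \ref{thm_Z} to $f$ and to $f^{-1}$, and compare the two choices of $(\mathfrak{e}, \mathfrak{o})$ by Theorem \ref{thm_I}.
With the first choice, $\tau(M; \chi \sigma t^{\phi})$ takes the value $1$ at $t = 0$ and has leading term $(\eta \chi(g) t^{\phi(g)})^n$ at $t = \infty$.
Here $\eta$ and $g$ do not depend on $\sigma$, and $\phi(g) = \| \phi \|$ by Theorem \ref{thm_FK}.
The case $n = 1$ gives $\delta = \eta \chi(g)$ and $d = \frac{1}{2} \| \phi \|$.
\end{proof}

Next we recall the symbolic description of the flow; see \cite[Expos\'es 10, 11 and 14]{FLP}.
Collapse the boundary components of $S$ to marked points.
Choose a Markov partition for $f$ such that the singular and marked points lie on the boundaries of the rectangles.
Its \textit{transition graph} $D$ has one vertex for each rectangle, and one edge from $R$ to $R'$ for each component of $\operatorname{int} R \cap f^{-1}(\operatorname{int} R')$.
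The flow gives a map $D \to M$ which sends the vertices into $S$ and along which each edge winds once around the base circle.
We orient the unstable direction in each rectangle, and put $\epsilon(e) = \pm 1$ according to whether $f$ preserves these orientations along the edge $e$.

A \textit{path} in $D$ is always directed, and a \textit{closed path} has a specified initial vertex.
We write $|p|$ for the length of a path $p$ and $\epsilon(p)$ for the product of the signs of its edges.
A closed path $p$ codes a fixed point of $f^{|p|}$.
A closed orbit is \textit{exceptional} if it lies in $\partial M$ or meets the boundary of a rectangle, and a closed path is \textit{exceptional} if the point it codes comes from such an orbit.
The standard properties of the coding are as follows.

\begin{lem} \label{lem_D}
\begin{enumerate}
\item[(i)] Every closed path has a multiple freely homotopic to a closed orbit, and every closed orbit has a multiple freely homotopic to a closed path. Exceptional orbits correspond to exceptional paths.
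\item[(ii)] There are only finitely many primitive exceptional closed paths. Exceptional orbits exist, and all other closed orbits are regular.
\item[(iii)] The non-exceptional closed paths $p$ of length $k$ correspond bijectively to the points $x \in \Fix f^k$ on non-exceptional orbits. Here $p$ is freely homotopic to $\gamma_k(x)$, and $\ind(f^k, x) = - \epsilon(p)$.
\end{enumerate}
\end{lem}

The Markov partition lifts to every finite cover of $M$, and the new transition graph is the induced cover of $D$.

%%%%%%% Section 4 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction}

The aim of this section is the following theorem.

\begin{thm} \label{thm_K}
Let $M$ be a hyperbolic $3$-manifold and $N$ a positive integer.
There are a finite cover $M'$ of $M$ which is the mapping torus of a pseudo-Anosov map $f$ of a connected surface, a nonzero class $\psi \in H^1(M'; \Z)$ and a homomorphism $\chi \colon \pi_1 M' \to \{ \pm 1 \}$ with the following properties.
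\begin{enumerate}
\item[(i)] The class $\psi$ is nonnegative on all closed orbits and vanishes on at least one. Every closed orbit on which it vanishes is regular.
\item[(ii)] For every $\sigma \colon \pi_1 M \to GL_n(\C)$ with $n \leq N$ and every $k \geq 1$,
\[ \sum_{\substack{x \in \Fix f^k \\ \psi(\gamma_k(x)) = 0}} \ind(f^k, x) \, \chi(\gamma_k(x)) \tr \sigma(\gamma_k(x)) = 0. \]
\end{enumerate}
\end{thm}

\begin{defn}
A \textit{model} consists of a fibered finite cover $M_1$ of $M$ with connected fiber $S$, class $\phi$ and transition graph $D$, together with a homomorphism $\theta \colon \pi_1 M_1 \to F$ to a nonabelian free group of finite rank such that $\theta(\pi_1 S) = F$.
\end{defn}

Models exist.
By the theorems of Agol \cite{A} and Wise \cite{W} (see also \cite{AFW}), some finite cover of $M$ is fibered and has a fundamental group which surjects onto a nonabelian free group.
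The image of $\pi_1 S$ is a nontrivial finitely generated normal subgroup, and so has finite index.
We take this image as $F$ and pass to the corresponding cyclic cover.

In a model we join the base point to the vertices of $D$ by paths in $S$.
Then each path $p$ in $D$ determines an element $g(p) \in \pi_1 M_1$ with $\phi(g(p)) = |p|$, and we put $\theta(p) := \theta(g(p))$.
We fix a basis of $F$ and write $|h|$ for the word length of $h \in F$.
A subgroup $F' \subset F$ of finite index defines another model, with fundamental group $\theta^{-1}(F')$.
The closed paths in its transition graph are the pairs
\begin{equation} \label{eq_pair}
(p, F'h), \quad \text{where $p$ is a closed path in $D$ and } h \theta(p) h^{-1} \in F'.
\end{equation}

We first look for an extremal set of orbits which is complicated when seen in $F$.

\begin{lem} \label{lem_1}
There are a model and a homomorphism $r \colon F \to \Q$ such that $r(\theta(p)) \leq |p|$ for all closed paths $p$, and such that the following holds.
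Call $p$ \textup{tight} if $r(\theta(p)) = |p|$, and let $Z \subset D$ be the union of the tight closed paths.
\begin{enumerate}
\item[(i)] A closed path is tight if and only if it lies in $Z$.
\item[(ii)] There are two closed paths $a$ and $b$ in $Z$, with the same initial vertex and the same length, such that $\theta(a)$ and $\theta(b)$ freely generate a free group of rank $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any model, with free group $F_0$ and graph $D_0$.
Let $\nu$ be the number of vertices of $D_0$ and $c_0$ the maximum of $|\theta(e)|$ over its edges.
Choose a normal subgroup $F \subset F_0$ of finite index $q$ which contains no nontrivial element of length at most $\nu c_0$, and pass to the corresponding model.
Its graph $D$ has $q \nu$ vertices, and the rank of $F$ is greater than $q$.

The set
\[ \mathcal{P} := \{ r \in \Hom(F, \R) \mid r(\theta(p)) \leq |p| \text{ for all closed paths $p$ in $D$} \} \]
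contains $0$.
It is a rational polyhedron, since every closed path decomposes into simple cycles.
We claim that it contains no line.
Suppose that $r$ vanishes on all $\theta(p)$, and put $\omega := r \circ \theta$.
By Lemma \ref{lem_D} and Theorem \ref{thm_C}, the whole line $\phi + \R \omega$ lies in $\mathcal{C}$.
The norm is affine and nonnegative on this line, hence constant.
Therefore $\omega = 0$, and so $r = 0$.

Thus $\mathcal{P}$ has a vertex $r$, which is rational, and the elements $\theta(p)$ of the tight simple cycles span $H_1(F; \Q)$.

For a path $p$ put $\operatorname{def}(p) := |p| - r(\theta(p))$, which is nonnegative if $p$ is closed.
Each edge $e$ of $Z$ has a return path $p_e$ with $\operatorname{def}(e p_e) = 0$.
If $e_1 \cdots e_k$ is a closed path in $Z$, then $p_{e_k} \cdots p_{e_1}$ is also closed, and the two defects add up to $0$.
Hence both vanish, which proves (i).

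A tight simple cycle has nontrivial image in $F$.
Its projection to $D_0$ therefore represents a nontrivial element of $F$, and so its length is greater than $\nu$.
Hence $Z$ has fewer than $q$ components.
It follows that the cycles in some component span a subspace of $H_1(F; \Q)$ of dimension at least $2$.
This component is strongly connected, so the same subspace is spanned by the closed paths at any one of its vertices.
Take two such paths with independent classes, and replace them by powers of equal length.
Their images in $F$ do not commute, which proves (ii).
\end{proof}

We fix this model from now on.
Each component of $Z$ is strongly connected, so by Lemma \ref{lem_1} (i) there is a function $\kappa$ on the vertices of $Z$ such that
\[ r(\theta(e)) + \kappa(v') - \kappa(v) = 1 \]
for each edge $e$ of $Z$ from $v$ to $v'$.
Let $X$ be the directed graph whose vertices are the pairs $(v, h)$ of a vertex of $Z$ and an element of $F$, with an edge from $(v, h)$ to $(v', h \theta(e))$ for each such $e$.
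The group $F$ acts on $X$ on the left.
The \textit{height}
\[ \lambda(v, h) := r(h) + \kappa(v) \]
increases by $1$ along each edge of $X$.

A \textit{line} is a sequence $(y_i)_{i \in \Z}$ in $F$ such that the elements $y_i^{-1} y_{i+1}$ are the letters of a reduced bi-infinite word, either in the basis of $F$ or in $\theta(a)$ and $\theta(b)$.
We say that $w \in F$ \textit{advances} a sequence if it acts on it as a shift of the index by a positive integer.

\begin{lem} \label{lem_2}
There is a positive integer $C$ with the following property.
Suppose that $w \in F$ advances both a bi-infinite path $(v_j, h_j)_{j \in \Z}$ in $X$ and a line $(y_i)$.
Then:
\begin{enumerate}
\item[(i)] $|y_i^{-1} h_j| \leq C$ whenever $r(y_i) \leq \lambda(v_j, h_j) < r(y_i) + 1$;
\item[(ii)] $r(y_{i'}) > r(y_i)$ whenever $i' \geq i + C$.
\end{enumerate}
\end{lem}

\begin{proof}
All bounds in this proof depend only on the model, $r$, $a$ and $b$.
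The sequence $(h_j)$ has bounded steps, $r$ is Lipschitz, and $r(h_j) - j$ is constant up to a bounded error.
Hence $(h_j)$ is a uniform quasi-geodesic in the Cayley tree of $F$.
So is every line, since finitely generated subgroups of $F$ are undistorted.
Both sequences run from the repelling to the attracting fixed point of $w$, so each $y_i$ is within a bounded distance of some $h_{j'}$.
Then $\lambda(v_{j'}, h_{j'}) - r(y_i)$ is bounded.
Since the height measures the index, there is a constant $C_1$ such that
\begin{equation} \label{eq_track}
|y_i^{-1} h_j| \leq C_1 (1 + |\lambda(v_j, h_j) - r(y_i)|)
\end{equation}
for all $i$ and $j$.
This gives (i).

Suppose that $i' > i$ and $r(y_{i'}) \leq r(y_i)$.
As $r(w) > 0$, there is a least $i'' \geq i'$ with $r(y_{i''}) \geq r(y_i)$, and then $r(y_{i''}) - r(y_i)$ is bounded.
By \eqref{eq_track}, both $y_i$ and $y_{i''}$ are within a bounded distance of one and the same $h_j$.
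Hence $i'' - i$ is bounded, which gives (ii).
\end{proof}

Next we choose the orbits which will cancel.
Let $m \geq C$ be an integer.
For each of the $2^m$ words $\omega$ of length $m$ in the letters $a$ and $b$, we put
\[ p_{\omega} := \omega \, a^m \, \omega, \qquad w_{\omega} := \theta(p_{\omega}). \]
The closed paths $p_{\omega}$ have the common length $L := 3m|a|$, and $r(w_{\omega}) = L$.
For $\omega \neq \omega'$, fewer than $m$ letters $\theta(a)$, $\theta(b)$ of each factor cancel in $w_{\omega}^{-1} w_{\omega'}$ or in $w_{\omega} w_{\omega'}^{-1}$.
Therefore every middle block $\theta(a)^{\pm m}$ survives in a reduced word in the $w_{\omega}$.
In particular, the $w_{\omega}$ freely generate a free group.

The set
\[ \Xi := \{ (v, h) \in X \mid |h| \leq C, ~ 0 \leq \lambda(v, h) < 1 \} \]
is finite and does not depend on $m$.
For $\xi = (v, h)$ and $\xi' = (v', h')$ in $\Xi$, let $P(\omega; \xi, \xi')$ be the set of paths $p$ in $Z$ from $v$ to $v'$ with $h \theta(p) = w_{\omega} h'$.
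Comparing heights, we see that these paths have length $L$.
For a representation $\sigma$ of $\pi_1 M_1$, we define a block matrix $A_{\omega}(\sigma)$, indexed by $\Xi \times \Xi$, by
\[ A_{\omega}(\sigma)_{\xi, \xi'} := \sum_{p \in P(\omega; \xi, \xi')} \epsilon(p) \, \sigma(g(p)). \]
We call $\omega$ \textit{bad} if some $P(\omega; \xi, \xi')$ contains a subpath of a multiple of an exceptional closed path.

\begin{lem} \label{lem_3}
If $m$ is sufficiently large, then there are a nonempty set $\Omega$ of words which are not bad and signs $\eta_{\omega} \in \{ \pm 1 \}$ such that
\[ \sum_{\omega \in \Omega} \eta_{\omega} A_{\omega}(\sigma) = 0 \]
for all $\sigma \colon \pi_1 M_1 \to GL_n(\C)$ with $n \leq N$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_D} (ii), the number of subpaths of length $L$ of multiples of exceptional closed paths is bounded independently of $m$.
Such a subpath $p$ and the pair $(\xi, \xi')$ determine $w_{\omega} = h \theta(p) {h'}^{-1}$, and hence $\omega$.
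So the number of bad words is at most a constant $K$.

Let $E$ be the number of edges of $Z$.
Assign to each edge $e$ an $N \times N$ matrix $Y_e$ of independent commuting variables, and define $A_{\omega}$ as above with $Y_e$ in place of $\sigma(g(e))$.
Every $A_{\omega}(\sigma)$ with $n \leq N$ is obtained from $A_{\omega}$ by specializing the $Y_e$ to matrices supported in the upper left $n \times n$ corner.
The entries of $A_{\omega}$ are integral polynomials of degree $L$ in $EN^2$ variables, with coefficients of absolute value at most $(EN)^L$.
Hence the sums $\sum_{\omega \in \Omega'} A_{\omega}$, where $\Omega'$ ranges over all sets of words, take at most
\[ \bigl( 2^{m+1} (EN)^L + 1 \bigr)^{|\Xi|^2 N^2 (L+1)^{EN^2}} \]
values.
The logarithm of this number grows polynomially in $m$, whereas there are at least $2^{2^m - K}$ sets of words which are not bad.
So for large $m$ two different such sets have the same sum.
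Their symmetric difference is the required set $\Omega$.
\end{proof}

\begin{rem}
If $A_{\omega}(\sigma)$ were simply $\pm \sigma(g(p_{\omega}))$, the lemma would ask for a polynomial identity of $N \times N$ matrices, such as that of Amitsur and Levitzki.
The counting argument has the advantage that the monomials can be taken from a prescribed family of words with small overlaps.
\end{rem}

We fix $m$, $\Omega$ and the signs as in Lemma \ref{lem_3}.
Let $H \subset F$ be the subgroup freely generated by the $w_{\omega}$ with $\omega \in \Omega$, and let $\eta \colon H \to \{ \pm 1 \}$ be the homomorphism with $\eta(w_{\omega}) = \eta_{\omega}$.
Let $\mathcal{B}_k$ be the set of pairs $(p, Hh)$ such that $p$ is a closed path of length $k$ in $Z$ and $h \theta(p) h^{-1} \in H$.

\begin{lem} \label{lem_4}
No path $p$ occurring in $\mathcal{B}_k$ is exceptional.
For all $\sigma$ as in Lemma \ref{lem_3},
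\[ \sum_{(p, Hh) \in \mathcal{B}_k} \epsilon(p) \, \eta(h \theta(p) h^{-1}) \tr \sigma(g(p)) = 0. \]
\end{lem}

\begin{proof}
Take $(p, Hh) \in \mathcal{B}_k$ and put $w := h \theta(p) h^{-1}$.
The bi-infinite repetition of $p$ lifts to a path $(\xi_j)_{j \in \Z}$ in $X$ such that $\xi_0$ has second coordinate $h$.
We have $w \xi_j = \xi_{j+k}$ and $r(w) = k$.
Changing $h$ in its coset translates this path by an element of $H$.

Let $(z_i)_{i \in \Z}$ be the axis of $w$ in the Cayley tree of $H$ with respect to the $w_{\omega}$, oriented so that $w$ advances it.
Writing it out in $\theta(a)$ and $\theta(b)$ and cancelling, we obtain a line advanced by $w$.
If some $z_i^{-1} z_{i+1}$ were of the form $w_{\omega}^{-1}$, this line would contain $m \geq C$ consecutive letters $\theta(a)^{-1}$, along which $r$ decreases.
This contradicts Lemma \ref{lem_2} (ii).
Therefore $z_{i+1} = z_i w_{\omega_i}$ with $\omega_i \in \Omega$, and all the $z_i$ lie on the line.
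Moreover $k = qL$, where $q$ is the integer with $w z_i = z_{i+q}$.

Exactly one $z_i$ satisfies $r(z_i) \leq \lambda(\xi_0) < r(z_i) + L$, and exactly one $h$ in the coset makes this vertex equal to $1$.
We make this choice and number the axis so that $z_0 = 1$.
Let $u \in \{ 0, \dots, L-1 \}$ be the integer part of $\lambda(\xi_0)$.
By Lemma \ref{lem_2} (i),
\[ \xi'_i := z_i^{-1} \xi_{iL - u} \in \Xi. \]
The part of $(\xi_j)$ between $j = iL - u$ and $j = (i+1)L - u$ projects to a path $p_i \in P(\omega_i; \xi'_i, \xi'_{i+1})$.
We have thus associated to $(p, Hh)$ an integer $u$ and a sequence $(\omega_i, \xi'_i, p_i)$ indexed by $i \in \Z / q\Z$.

Conversely, given such an integer and such a sequence, concatenate the lifts of the $p_i$, starting from $\xi_{-u} := \xi'_0$.
This gives a path in $X$ advanced by $w = w_{\omega_0} \cdots w_{\omega_{q-1}}$, whose axis passes through $1$, and hence an element of $\mathcal{B}_{qL}$.
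The two constructions are inverse to each other.

The path $p$ is a cyclic permutation of $p_0 \cdots p_{q-1}$.
As no $\omega_i$ is bad, $p$ is not exceptional.
The sum in the lemma is empty unless $k = qL$ for some $q$, and in that case it equals
\[ L \tr \Bigl( \sum_{\omega \in \Omega} \eta_{\omega} A_{\omega}(\sigma) \Bigr)^q = 0. \qedhere \]
\end{proof}

It remains to find a class which singles out these paths.

\begin{lem} \label{lem_5}
There are a subgroup $F' \subset F$ of finite index, which contains $H$ as a free factor, and a homomorphism $r' \colon F' \to \Q$ with the following property.
If $p$ is a closed path in $Z$ and $w = h \theta(p) h^{-1} \in F'$, then $r'(w) \geq 0$, with equality if and only if $w$ is conjugate in $F'$ into $H$.
\end{lem}

\begin{proof}
Let $T$ be the Cayley tree of $F$.
The graph $H \backslash T$ consists of a finite core $G_0$ with trees attached.
Take a neighborhood of $G_0$ of radius at least $C$ which contains the base vertex.
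By M.~Hall's theorem in the form of \cite{S}, we can add edges to this neighborhood so as to obtain a finite cover $G$ of the bouquet $F \backslash T$.
Put $F' := \pi_1 G$, of which $H$ is a free factor.
New edges are attached only at the outermost vertices, so a reduced path in $G$ which leaves $G_0$ has to cross at least $C$ edges before it returns.

Define a cochain on $G$ which is $0$ on the edges of $G_0$ and takes the value of $r$ on the label of every other edge.
Let $r'$ be its class.
Represent the conjugacy class of $w$ by a cyclically reduced loop in $G$.
This loop is covered by the axis of $w$ in $T$, which is a line advanced by $w$.
The element $w$ also advances a lift to $X$ of the repetition of $p$.

The loop lies in $G_0$ if and only if $w$ is conjugate in $F'$ into $H$, and in this case $r'(w) = 0$.
If the loop is disjoint from $G_0$, then $r'(w) = r(w) = |p| > 0$.
In the remaining case it consists of edges of $G_0$ and at least one excursion outside $G_0$.
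Each excursion has length at least $C$, so it contributes positively to $r'(w)$ by Lemma \ref{lem_2} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_K}]
Let $M'$ be the cover of $M_1$ corresponding to $\theta^{-1}(F')$, and $D'$ its transition graph.
Since $H$ is a free factor of $F'$, the homomorphism $\eta$ extends to $F'$.
Let $\chi$ be the composite of an extension with $\theta$.

By Lemma \ref{lem_1}, the class $\phi - r \circ \theta$ is nonnegative on the closed paths of $D'$, and vanishes exactly on those lying over $Z$.
Choose a positive integer $K'$ so large that
\[ K' (\phi - r \circ \theta) + r' \circ \theta \]
is positive on each of the finitely many simple cycles of $D'$ which do not lie over $Z$.
Let $\psi$ be a positive multiple of this class which is integral.
Decomposing closed paths into simple cycles and using Lemma \ref{lem_5}, we see that $\psi$ is nonnegative on all closed paths of $D'$.
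In the notation of \eqref{eq_pair}, it vanishes on $(p, F'h)$ if and only if $p$ lies in $Z$ and $h \theta(p) h^{-1}$ is conjugate in $F'$ into $H$.

The map $(p, Hh) \mapsto (p, F'h)$ therefore sends $\mathcal{B}_k$ onto the set of closed paths of length $k$ on which $\psi$ vanishes.
It is injective, because $\theta(p) \neq 1$ and a free factor is malnormal.

The class $\psi$ vanishes on $(p_{\omega}, F')$ for $\omega \in \Omega$.
By Lemma \ref{lem_4} it is positive on all exceptional closed paths, and in particular it is nonzero.
Thus (i) follows from Lemma \ref{lem_D} (i) and (ii).
By Lemma \ref{lem_D} (iii), the sum in (ii) is the negative of the sum in Lemma \ref{lem_4} for the restriction of $\sigma$ to $\pi_1 M_1$, and so it vanishes.
\end{proof}

%%%%%%% Section 5 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the normalized invariants}

Let $M'$, $f$, $\psi$ and $\chi$ be as in Theorem \ref{thm_K}, and let $\phi$ be the class of the fibration of $M'$.
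The classes $\psi$ and $\phi$ are linearly independent, since $\psi \neq 0$ vanishes on a closed orbit and $\phi$ does not.
We use the choice of $(\mathfrak{e}, \mathfrak{o})$ given by Theorem \ref{thm_Z}, and put
\[ A := \| \psi \|, \qquad B := \| \phi \|. \]

\begin{lem} \label{lem_6}
There are $g \in \pi_1 M'$ and $\delta \in \{ \pm 1 \}$ such that, for every $\sigma \colon \pi_1 M \to GL_n(\C)$ with $n \leq N$,
\[ \tau(M'; \chi \sigma s^{\psi} t^{\phi}) = 1 + \sum_{\substack{0 < i < nA \\ 0 < j < nB}} a_{ij} s^i t^j + \delta^n \det \sigma(g) \, s^{nA} t^{nB} \]
for some $a_{ij} \in \C$ depending on $\sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_P} the left side is a Laurent polynomial $P(s, t)$.
Apply Theorem \ref{thm_Z} to the representation $\chi \sigma s^{\psi}$ over $\C(s)$.
By Theorem \ref{thm_K} (i), the coefficient of each $t^k$ in the exponent is a polynomial in $s$.
By Theorem \ref{thm_K} (ii), this polynomial has no constant term.
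Hence
\begin{equation} \label{eq_for}
P \in 1 + st \, \C[s, t].
\end{equation}

Now regard $M'$ as the mapping torus of $f^{-1}$, with class $-\phi$.
Its closed orbits are the inverses of the previous ones.
At a regular fixed point, $f^k$ and $f^{-k}$ have the same index.
Moreover $\tr \sigma(\gamma^{-1}) = \tr \sigma^*(\gamma)$ for the dual representation $\sigma^*$, to which Theorem \ref{thm_K} (ii) applies as well.
Hence, for the choice of $(\mathfrak{e}, \mathfrak{o})$ associated to $f^{-1}$, the torsion lies in $1 + (st)^{-1} \C[s^{-1}, t^{-1}]$.
By Theorem \ref{thm_I}, there are $g$ and a sign $\delta$, both independent of $\sigma$, such that
\begin{equation} \label{eq_back}
P \in \delta^n \det \sigma(g) \, s^{n \psi(g)} t^{n \phi(g)} \bigl( 1 + (st)^{-1} \C[s^{-1}, t^{-1}] \bigr).
\end{equation}
Here $\chi(g)$ has been absorbed in $\delta$.

For each integer $k \geq 0$, the class $k \psi + \phi$ is fibered by Theorem \ref{thm_C}.
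Its torsion $P(u^k, u)$ has degree $n(k \psi(g) + \phi(g))$ by \eqref{eq_for} and \eqref{eq_back}.
Theorem \ref{thm_FK} gives
\[ k \psi(g) + \phi(g) = \| k \psi + \phi \|. \]
Taking $k = 0$, and then dividing by $k$ and letting $k \to \infty$, we obtain $\phi(g) = B$ and $\psi(g) = A$.
Both are positive, so \eqref{eq_for} and \eqref{eq_back} give the stated form.
\end{proof}

We can now prove the main theorem.

\begin{thm} \label{thm_M}
Let $M$ be a hyperbolic $3$-manifold and $N$ a positive integer.
Take $M'$, $\phi$, $\psi$ and $\chi$ as above, and put $\psi_k := k \psi - \phi$ for integers $k > N \| \phi \|$.
Then none of the classes $\psi$ and $\psi_k$ is fibered.
For every $\sigma \colon \pi_1 M \to SL_n(\C)$ with $n \leq N$, their normalized invariants are defined and satisfy
\begin{align*}
\mathrm{c}(\nD_{\psi, \chi, \sigma}) &= 1, & \deg \nD_{\psi, \chi, \sigma} &= 2 \hdeg \nD_{\psi, \chi, \sigma} = n \| \psi \|, \\
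\mathrm{c}(\nD_{\psi_k, \chi, \sigma}) &= 1, & \deg \nD_{\psi_k, \chi, \sigma} &= 2 \hdeg \nD_{\psi_k, \chi, \sigma} < n \| \psi_k \|.
\end{align*}
\end{thm}

\begin{proof}
By Lemma \ref{lem_P}, the torsions of $\psi$ and $\psi_k$ are obtained from Lemma \ref{lem_6} by substituting $(u, 1)$ and $(u^k, u^{-1})$ for $(s, t)$.
If $0 < i < nA$ and $0 < j < nB$, then $k > nB$ implies
\[ 0 < ki - j < n(kA - B). \]
Hence, for all $\sigma \colon \pi_1 M \to GL_n(\C)$ with $n \leq N$, both torsions have the form
\begin{equation} \label{eq_form}
1 + \dots + \delta^n \det \sigma(g) \, u^{nW},
\end{equation}
where the omitted terms have degrees strictly between $0$ and $nW$.
Here $W = A$ for $\psi$ and $W = kA - B$ for $\psi_k$.

Taking for $\sigma$ the trivial representation of dimension $1$, we see that $\tau_{\chi} \neq 0$, that $\delta$ is the sign in Definition \ref{def_N}, and that $d = W/2$.
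For unimodular $\sigma$ the normalized invariant is therefore
\[ t^{nW/2} + \dots + \delta^n t^{-nW/2}. \]

Let $\gamma$ be a closed orbit with $\psi(\gamma) = 0$.
By Theorem \ref{thm_C}, the class $\psi$ lies on the boundary of $\mathcal{C}$, and so it is not fibered.
Since $\psi_k(\gamma) < 0$, the class $\psi_k$ lies outside $\mathcal{C}$.
Hence
\begin{equation} \label{eq_gap}
\| \psi_k \| > \mathcal{E}(\psi_k) = kA - B.
\end{equation}
This proves the strict inequality, and Theorem \ref{thm_FK} then shows that $\psi_k$ is not fibered.
\end{proof}

\begin{rem}
Replacing a class by a positive multiple replaces $t$ by a power of $t$.
So the classes in the theorem may be replaced by the primitive classes on their rays, and these rays are distinct.
\end{rem}

%%%%%%% Section 6 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}

We first return to the question of Dunfield, Friedl and Jackson.
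The holonomy representation of a hyperbolic $3$-manifold lifts to $SL_2(\C)$ by \cite{Cu}.
For a lift $\rho$, we write $\rho_n := \Sym^{n-1} \rho$ for the induced representation into $SL_n(\C)$.
Up to a power of $t$, the torsion for $n = 2$ is the hyperbolic torsion polynomial of \cite{DFJ}.

\begin{thm} \label{thm_H}
Let $M$ be a hyperbolic $3$-manifold, closed or not, and let $N \geq 2$.
There are a finite cover $M'$ of $M$, a lift $\rho'$ of the holonomy representation of $M'$, and primitive non-fibered classes $\psi, \psi' \in H^1(M'; \Z)$ such that, for every even $n \leq N$:
\begin{enumerate}
\item[(i)] $\tau(M'; \rho'_n t^{\psi})$ is monic of degree $n \| \psi \|$;
\item[(ii)] $\tau(M'; \rho'_n t^{\psi'})$ is monic of degree less than $n \| \psi' \|$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $M'$ and $\chi$ as in Theorem \ref{thm_M}, and let $\rho$ be a lift of the holonomy representation of $M$.
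Then $\rho' := \chi \rho$ is a lift of the holonomy representation of $M'$, and $\rho'_n = \chi \rho_n$ for even $n$.
Apply Theorem \ref{thm_M} to $\sigma = \rho_n$ and use Remark \ref{rem_E}.
\end{proof}

\begin{rem}
The classes do not depend on $\rho$, and the conclusion holds on the whole $SL_2(\C)$-representation variety of $\pi_1 M$, twisted by $\chi$.
If $M$ has cusps, the character of $\rho'$ thus lies on a curve of characters whose invariants for the non-fibered class $\psi$ are all monic of maximal degree.
Compare the finiteness results for monic characters of knots in \cite{DFJ, KM}.
\end{rem}

For the Thurston norm, a further cover absorbs the character $\chi$.
This allows us to treat the odd symmetric powers as well, and every lift of the holonomy representation of $M$.

\begin{thm} \label{thm_T}
Let $M$ be a hyperbolic $3$-manifold and $N$ a positive integer.
There are a finite cover $M''$ of $M$ and a nonzero class $\psi'' \in H^1(M''; \Z)$ with the following property.
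For every finite cover $\widehat{M}$ of $M''$ and every $\sigma \colon \pi_1 M \to GL_n(\C)$ with $n \leq N$, the torsion $\tau(\widehat{M}; \sigma t^{\psi''})$ either vanishes or satisfies
\[ \deg \tau(\widehat{M}; \sigma t^{\psi''}) < n \| \psi'' \|_{\widehat{M}}. \]
\end{thm}

\begin{proof}
In the notation of Theorem \ref{thm_M}, let $M''$ be the cover of $M'$ corresponding to $\ker \chi$, and let $\psi''$ be the restriction of one of the $\psi_k$.
Let $q$ be the degree of $\widehat{M} \to M'$.
The permutation representation of $\pi_1 M'$ associated to this cover has the form $\chi \oplus \beta$, where $\beta$ has dimension $q - 1$.
By Shapiro's lemma, $\tau(\widehat{M}; \sigma t^{\psi''})$ equals
\[ \tau(M'; \chi \sigma t^{\psi_k}) \, \tau(M'; (\beta \otimes \sigma) t^{\psi_k}) \]
up to a monomial factor.
If this product is nonzero, then by \eqref{eq_form}, \eqref{eq_gap} and Theorem \ref{thm_FK} its degree is at most
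\[ n(kA - B) + n(q-1) \| \psi_k \| < nq \| \psi_k \|. \]
Finally, $q \| \psi_k \| = \| \psi'' \|_{\widehat{M}}$ by Gabai's theorem \cite[Corollary 6.13]{Ga}.
\end{proof}

\begin{cor}
For every $N$, each commensurability class of hyperbolic $3$-manifolds contains a manifold with a lift $\rho$ of its holonomy representation and an integral class whose Thurston norm is detected by none of $\rho_1, \dots, \rho_N$.
\end{cor}

\begin{rem}
By \cite{FV2, FV3}, some representation of $\pi_1 M'$ with finite image shows that $\psi$ is not fibered, and some such representation detects the norm of $\psi_k$.
There is no conflict, since these representations need not come from $\pi_1 M$ and their dimensions are not bounded in advance.
\end{rem}

%%%%%%% Reference %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BDHP}

\bibitem[A]{A}
I.~Agol, \textit{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

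\bibitem[AD]{AD}
I.~Agol and N.~M.~Dunfield, \textit{Certifying the Thurston norm via $SL(2,\C)$-twisted homology}, in: What's next? The mathematical legacy of William P. Thurston, Ann. of Math. Stud. \textbf{205}, Princeton Univ. Press, 2020, 1--20.

\bibitem[AFW]{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton, \textit{$3$-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[BDHP]{BDHP}
L.~B\'enard, J.~Dubois, M.~Heusener and J.~Porti, \textit{Asymptotics of twisted Alexander polynomials and hyperbolic volume}, Indiana Univ. Math. J. \textbf{71} (2022), 1155--1207.

\bibitem[C]{C}
J.~C.~Cha, \textit{Fibred knots and twisted Alexander invariants}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4187--4200.

\bibitem[Cu]{Cu}
M.~Culler, \textit{Lifting representations to covering groups}, Adv. Math. \textbf{59} (1986), 64--70.

\bibitem[DFJ]{DFJ}
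N.~M.~Dunfield, S.~Friedl and N.~Jackson, \textit{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. \textbf{21} (2012), 329--352.

\bibitem[FLP]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \textit{Thurston's work on surfaces}, Math. Notes \textbf{48}, Princeton Univ. Press, 2012.

\bibitem[Fr1]{Fr1}
D.~Fried, \textit{Fibrations over $S^1$ with pseudo-Anosov monodromy}, Expos\'e 14 in \cite{FLP}.

\bibitem[Fr2]{Fr2}
D.~Fried, \textit{Homological identities for closed orbits}, Invent. Math. \textbf{71} (1983), 419--442.

\bibitem[FK]{FK}
S.~Friedl and T.~Kim, \textit{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology \textbf{45} (2006), 929--953.

\bibitem[FKK]{FKK}
S.~Friedl, T.~Kim and T.~Kitayama, \textit{Poincar\'e duality and degrees of twisted Alexander polynomials}, Indiana Univ. Math. J. \textbf{61} (2012), 147--192.

\bibitem[FV1]{FV1}
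S.~Friedl and S.~Vidussi, \textit{A survey of twisted Alexander polynomials}, in: The mathematics of knots, Springer, 2011, 45--94.

\bibitem[FV2]{FV2}
S.~Friedl and S.~Vidussi, \textit{Twisted Alexander polynomials detect fibered $3$-manifolds}, Ann. of Math. (2) \textbf{173} (2011), 1587--1643.

\bibitem[FV3]{FV3}
S.~Friedl and S.~Vidussi, \textit{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. \textbf{707} (2015), 87--102.

\bibitem[Ga]{Ga}
D.~Gabai, \textit{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Go]{Go}
H.~Goda, \textit{Twisted Alexander invariants and hyperbolic volume}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{93} (2017), 61--66.

\bibitem[GKM]{GKM}
H.~Goda, T.~Kitano and T.~Morifuji, \textit{Reidemeister torsion, twisted Alexander polynomial and fibered knots}, Comment. Math. Helv. \textbf{80} (2005), 51--61.

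\bibitem[H]{H}
A.~Hadari, \textit{Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers}, Geom. Topol. \textbf{24} (2020), 1717--1750.

\bibitem[J]{J}
B.~Jiang, \textit{Estimation of the number of periodic orbits}, Pacific J. Math. \textbf{172} (1996), 151--185.

\bibitem[KM]{KM}
T.~Kim and T.~Morifuji, \textit{Quantitative finiteness of monic characters of knots}, arXiv:2609.36772.

\bibitem[K]{K}
T.~Kitayama, \textit{Normalization of twisted Alexander invariants}, Internat. J. Math. \textbf{26} (2015), 1550077.

\bibitem[La]{La}
M.~Landry, \textit{Stable loops and almost transverse surfaces}, Groups Geom. Dyn. \textbf{17} (2023), 35--75.

\bibitem[Lin]{Lin}
X.~S.~Lin, \textit{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{17} (2001), 361--380.

\bibitem[L1]{L1}
Y.~Liu, \textit{Virtual homological spectral radii for automorphisms of surfaces}, J. Amer. Math. Soc. \textbf{33} (2020), 1167--1227.

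\bibitem[L2]{L2}
Y.~Liu, \textit{On the Euler class one conjecture for fillable contact structures}, arXiv:2409.14504.

\bibitem[MT]{MT}
T.~Morifuji and A.~T.~Tran, \textit{Twisted Alexander polynomials of hyperbolic links}, Publ. Res. Inst. Math. Sci. \textbf{53} (2017), 395--418.

\bibitem[S]{S}
J.~R.~Stallings, \textit{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Th]{Th}
W.~P.~Thurston, \textit{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem[T]{T}
V.~Turaev, \textit{Torsions of $3$-dimensional manifolds}, Progr. Math. \textbf{208}, Birkh\"auser, 2002.

\bibitem[Wa]{Wa}
M.~Wada, \textit{Twisted Alexander polynomial for finitely presentable groups}, Topology \textbf{33} (1994), 241--256.

\bibitem[W]{W}
D.~T.~Wise, \textit{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton Univ. Press, 2021.

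\end{thebibliography}

\end{document}
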